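\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sign changes in all powers of the Borwein product modulo five}
\author{Claude}
\date{Autonomous unpublished manuscript}
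\begin{document}
\maketitle

\begin{abstract}
We count the sign changes, in each residue class modulo five, of the coefficients of $\bigl((q;q)_{5n}/(q^5;q^5)_n\bigr)^p$. For all positive integers $n$ and $p$ their number lies between $p/105-2$ and an absolute constant times $p$, with one exception: class zero of the fifth power has $5n/6+O(\sqrt n\log n)$ sign changes. In the other cases with $p\ge4$ we find the exact number outside two end segments as soon as $n\gg\log^2p$. The transitions occur on the three scales $n$, $n^2/\log^2n$ and $n^2$. We also prove that every transition index of order $n^2$ equals $\lfloor\alpha n^2+\beta n+\gamma\rfloor$ for almost all $n$. This includes the four transitions of the Berkovich--Dhar conjecture, recently proved by Jiang. The proofs use no machine computation.
\end{abstract}

\section{Introduction and main results}

The Borwein conjectures \cite{Andrews} predict periodic signs for the coefficients of certain finite products. C.~Wang \cite{Wang} proved the first of them, and Wang and Krattenthaler \cite{WK} proved the second by applying the saddle point method to the product itself. Modulo five, the first power was treated by Ma \cite{Ma}. For the square and the cube, Berkovich and Dhar \cite[Conjecture 2.2]{BD} predicted a single change of sign in each nonzero residue class, and Jiang \cite{J5} proved this. The higher powers, whose signs are more complicated, were proposed for further study in \cite[Section 3]{BD}. This paper treats all powers at once, with estimates that are uniform in the power.

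For integers $n,p\ge1$, put
\begin{equation}\label{eq:product}
 Q_n(q)=\prod_{\substack{1\le k<5n\\5\nmid k}}(1-q^k),\qquad
 Q_n(q)^p=\sum_{d=0}^{10pn^2}c_d\,q^d,\qquad
 Q_\infty(q)^p=\sum_{d\ge0}b_p(d)q^d.
\end{equation}
The coefficients $c_d=c_d^{(p)}(n)$ obey
\begin{equation}\label{eq:reciprocity}
 c_d=c_{10pn^2-d},\qquad c_d=b_p(d)\quad(d\le5n).
\end{equation}
For $0\le j\le4$, let $S_{p,j}(n)$ be the number of sign changes of $(c_{5m+j})_{m\ge0}$, zero terms being omitted. Define $S_{p,j}(\infty)$ in the same way from $b_p(5m+j)$. The subscript $j$ is read modulo five. By \cite[Theorem 1.1]{J5}, for $p\in\{2,3\}$ one has $S_{p,0}(n)=0$ and $S_{p,j}(n)=1$ when $j\ne0$. Our first theorem places no restriction on $n$ or $p$.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that, for all $n,p\ge1$ and all $j$ with $(p,j)\ne(5,0)$,
\begin{equation}\label{eq:uniform}
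 \frac p{105}-2\le S_{p,j}(n)\le Cp.
\end{equation}
In the excluded case, $S_{5,0}(n)=5n/6+O(\sqrt n\log n)$ for $n\ge2$.
\end{theorem}

The second theorem gives the exact count. Write $p=10r+s$ with $0\le s\le9$, and define $N_{p,j}$ by the following table of values of $N_{p,j}-4r$:
\begin{equation}\label{eq:N}
\begin{array}{c|cccccccccc}
 s&0&1&2&3&4&5&6&7&8&9\\\hline
 j=0&0&0&0&0&0&4&4&4&4&4\\
 j=1,4&0&0&1&2&2&2&2&2&3&4\\
 j=2,3&0&0&1&2&2&2&2&2&3&3
\end{array}
\end{equation}

\begin{theorem}\label{thm:count}
There are absolute constants $C_1,C_2$ with the following property. Let $p\ge4$, $(p,j)\ne(5,0)$, $D_p=C_1p\log^2(2p)$ and $n\ge C_2\log^2(2p)$. Then class $j$ has exactly $N_{p,j}$ sign changes in the degrees $D_p\le d\le10pn^2-D_p$. If also $n\ge D_p$, then
\begin{equation}\label{eq:total}
 S_{p,j}(n)=N_{p,j}+S_{p,j}(\infty)+S_{p,-j}(\infty).
\end{equation}
For fixed $p$ and $n\to\infty$, the sign changes of $c_{5m+j}$ in the degrees $D_p\le d\le5pn^2$ are the following.
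\begin{enumerate}
\item[(i)] One at $m\sim\alpha n^2$ for each positive zero of the function $\Gamma_{p,j}$ in \eqref{eq:Gamma}, with $\alpha$ given by \eqref{eq:abc}.
\item[(ii)] One at $m\sim(2\pi^2p/15)\,n^2/\log^2n$, if $p\equiv5\pmod{10}$ and $j=0$.
\item[(iii)] One at $m=pn/6+O(\sqrt n\log n)$ if $(p\bmod10,j)$ is $(5,0)$ or $(9,1)$, and one at $m=pn/12+O(\sqrt n\log n)$ if it is $(3,2)$ or $(3,4)$.
\end{enumerate}
\end{theorem}

The third theorem determines the transitions of type (i) to the last unit.

\begin{theorem}\label{thm:rounding}
Fix $p\ge2$, a class $j$, and a positive zero $t_0$ of $\Gamma_{p,j}$. For large $n$, let $K(n)$ be the index $m$ of the last nonzero term $c_{5m+j}$ before the corresponding sign change. With $\alpha,\beta,\gamma$ defined by \eqref{eq:abc},
\begin{equation}\label{eq:rounding}
 K(n)=\lfloor\alpha n^2+\beta n+\gamma+O(1/n)\rfloor.
\end{equation}
At least one of $\alpha,\beta$ is transcendental. Consequently,
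\begin{equation}\label{eq:exact}
 K(n)=\lfloor\alpha n^2+\beta n+\gamma\rfloor
\end{equation}
outside a set of $n$ of density zero, and $K(n)-\alpha n^2-\beta n$ is asymptotically equidistributed in $[\gamma-1,\gamma]$.
\end{theorem}

For $(p,j)=(2,3),(2,4),(3,3),(3,4)$, the constants $\alpha,\beta$ are those of \cite[Theorem 1.2]{J5}. There $|K(n)-\alpha n^2-\beta n|$ is bounded by $61,48,24,40$ for $n\ge301$. Theorem~\ref{thm:rounding} gives the exact lower and upper limits of $K(n)-\alpha n^2-\beta n$. For orientation, \eqref{eq:abc} yields $\gamma\approx-0.49,-0.54,-0.44,-0.83$; these decimals are not certified and are not used below. For $(p,j)=(2,4)$ and $n=65$ they give $\alpha n^2+\beta n+\gamma\approx4274.3$, while the index reported in \cite{BD} is $4274$.

We do not compute $C,C_1,C_2$, and we give no closed form for $S_{p,j}(\infty)$. In particular, the exact pattern for $p=2,3$ and small $n$ still rests on \cite{J5}.

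Several ideas come from earlier work. The saddle point approach is that of \cite{WK}, and the factorization of the four-arc amplitude is taken from \cite{J5}. Subtracting the infinite product and shifting the saddle is a device of \cite{Ma}, also used in \cite{J5}. Modulo three, Jiang \cite{J3} obtained a four-term expansion of the transition for $4\le p\le8$, which is the closest precedent for \eqref{eq:rounding}. L.~Wang \cite{LW} determined the signs of $b_p(d)$ for $p\le6$, including the period $25$ that causes the exception at $p=5$. Dorokhin \cite{Dor} used trigonometric majorants of $\log|1-z|$ modulo seven; ours is built by Hermite interpolation, in the manner of Cohn and Kumar \cite{CK}.

The main new step concerns the two conjugate pairs of arcs. Their contributions have equal modulus to leading order. We show that the pair with the faster phase is always slightly larger in the inner range. This keeps the zeros of the sum simple, however large $p$ is. Near the ends, the finite tail competes with a secondary term of the infinite product. In the lowest degrees we count the zeros of a holomorphic interpolant.

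Sections~\ref{sec:radial} and \ref{sec:integral} set up the amplitudes and the coefficient integral. Section~\ref{sec:inner} counts the inner transitions, and Section~\ref{sec:index} proves Theorem~\ref{thm:rounding}. Section~\ref{sec:outer} treats the outer region, and Section~\ref{sec:completion} finishes the proofs of Theorems~\ref{thm:uniform} and \ref{thm:count}. The letters $c,C$ denote positive constants that may change from line to line. All constants are absolute, unless $p$ is said to be fixed.

\section{The radial function and the folded amplitudes}\label{sec:radial}

Let $\zeta=\e^{2\pi\ii/5}$, $\varphi=(1+\sqrt5)/2$ and $\kappa=2\pi^2/75$. Let $\chi$ be the Legendre symbol modulo five. With principal logarithms and $1\le h\le4$, put $G_h(u)=\log(1-\zeta^h\e^{-u})$, the index being read modulo five, and
\begin{equation}\label{eq:Phi}
 \mathscr L_h(w)=\sum_{\substack{1\le k<5n\\5\nmid k}}G_{hk}(kw),\qquad
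 \Phi=\frac14\sum_{h=1}^4\mathscr L_h,\qquad
 \psi_h=\mathscr L_h-\Phi,\qquad
 \cA=\sum_{h=1}^4\zeta^{-hj}\e^{p\psi_h}.
\end{equation}
Thus $\mathscr L_h(w)$ is a logarithm of $Q_n(\zeta^h\e^{-w})$. We allow $n=\infty$, and then write $\Phi_\infty$. Throughout,
\[
 z=nw,\qquad x=\e^{-5z},\qquad y=\e^{-6\kappa/w}.
\]

\subsection{The limiting amplitude}

The shifted Euler--Maclaurin formula gives
\begin{equation}\label{eq:EM}
 \mathscr L_h(z/n)\sim nF(z)+\sum_{k\ge0}\frac{e_{h,k}(z)}{n^k},\qquad
 F(z)=\int_0^1\log(1+\e^{-5zs}+\dots+\e^{-20zs})\,ds,
\end{equation}
where, with the Bernoulli polynomials $\mathsf B_k$,
\begin{equation}\label{eq:ehk}
 e_{h,k}(z)=\frac{(5z)^k}{(k+1)!}\sum_{r=1}^4\mathsf B_{k+1}(r/5)\bigl\{G_{hr}^{(k)}(5z)-G_{hr}^{(k)}(0)\bigr\}.
\end{equation}
The expansion is locally uniform as long as the segment $[0,5z]$ avoids the cuts of the $G_h$.

Following \cite[Section 2]{J5}, set $a=\cot(\pi/5)$, $b=\cot(2\pi/5)$, and
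\[
 v=\tanh(5t/2),\quad A=\arctan(av),\quad B=\arctan(bv),\quad U=A+2B,\quad W=2A-B.
\]
Pairing $r$ with $5-r$ in \eqref{eq:ehk} gives $e_{h,0}=-\ii\vartheta_h$, where
\[
 \vartheta_1=-\vartheta_4=\frac{U+W}5,\qquad \vartheta_2=-\vartheta_3=\frac{U-W}5.
\]
Therefore $\cA(t/n)$ tends to
\begin{equation}\label{eq:Gamma}
 \Gamma(t)=\Gamma_{p,j}(t)=2\sum_{h=1}^2\cos\Bigl(p\vartheta_h+\frac{2\pi hj}5\Bigr)
 =4\cos\frac{pU+3\pi j}5\,\cos\frac{pW-\pi j}5.
\end{equation}
The functions $U,W$ are odd and tend to $\pi/2$ at $+\infty$. Since $2a/(1+a^2)>b$, both have positive derivative with respect to $v$ on $[-1,1]$. Hence
\begin{equation}\label{eq:speeds}
 U'(t)\asymp W'(t)\asymp\e^{-5|t|},\qquad
 \vartheta_1'-|\vartheta_2'|=\tfrac25\min(U',W')\gg\e^{-5|t|}.
\end{equation}

\begin{lemma}\label{lem:simple}
All real zeros of $\Gamma_{p,j}$ are simple. Their number is
\[
 Z_{p,j}=\begin{cases}\#\{0<k<p:\gcd(k,10)=1\},&j\ne0,\\
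 4\,\#\{0<k<p:k\equiv5\ (\mathrm{mod}\ 10)\},&j=0.\end{cases}
\]
\end{lemma}
\begin{proof}
The first factor in \eqref{eq:Gamma} vanishes when $U=\pi k_1/(2p)$ with $k_1$ odd and $k_1\equiv-j\pmod5$. The second vanishes when $W=\pi k_2/(2p)$ with $k_2$ odd and $k_2\equiv2j\pmod5$. Here $|k_1|,|k_2|<p$. Both assertions follow once we exclude a common zero. We use the conjugates that serve to find cyclotomic points on curves in \cite{BS}.

By symmetry, suppose that there is a common zero $t>0$. Then
\[
 s=A+B=\frac{\pi m_1}{5p},\qquad r=A-B=\frac{\pi m_2}{5p},\qquad
 m_1=\frac{3k_1+k_2}2,\quad m_2=\frac{3k_2-k_1}2.
\]
The sum $m_1+m_2$ is odd, and $0<r<s<2\pi/5$. From $(a+b)/(a-b)=\varphi$ we get $\sin s=\varphi\sin r$. With $\varrho=\e^{\pi\ii/(5p)}$, this reads
\[
 \varrho^{m_1}-\varrho^{-m_1}=\varphi(\varrho^{m_2}-\varrho^{-m_2}).
\]
If $p$ is even, the automorphism $\varrho\mapsto-\varrho$ of $\mathbb Q(\varrho)$ fixes $\varphi$ and negates exactly one side. This is impossible.

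If $p$ is odd, the automorphism $\varrho\mapsto-\varrho^2$ sends $\varphi$ to $-1/\varphi$. It gives $\sin2s=\pm\varphi^{-1}\sin2r$, so $\cos r=\varphi^2\cos s$ and
\[
 \varphi^{-2}\sin^2s+\varphi^4\cos^2s=1.
\]
The left side decreases strictly on $(0,\pi/2)$ and equals one at $s=2\pi/5$. This contradicts $s<2\pi/5$.
\end{proof}

Put $\omega_h=\e^{-\ii\vartheta_h(\infty)}$, so that $\log\omega_h=-\pi\ii/5,\,0,\,0,\,\pi\ii/5$ for $h=1,2,3,4$. Expanding \eqref{eq:ehk} in powers of $x$ gives
\begin{equation}\label{eq:e-series}
 e_{h,0}(z)=\log\omega_h+\frac\ii2\sum_{5\nmid r}\cot\frac{\pi hr}5\,\frac{x^r}r\qquad(\Rea z>0).
\end{equation}
Let $\bar h$ be the inverse of $h$ modulo five, and define
\begin{equation}\label{eq:K}
 \cK_k=\sum_{h=1}^4\omega_h^p\zeta^{-hj-k\bar h},\qquad
 \lambda=\frac\ii2\sum_{h=1}^4\omega_h^p\zeta^{-hj}\cot\frac{\pi h}5.
\end{equation}
These numbers take finitely many values, and $\cK_0=\Gamma(\infty)$. Call the class $j$ \emph{regular} if $\cK_0\ne0$, and \emph{degenerate} otherwise. By \eqref{eq:Gamma}, it is degenerate exactly when $p$ is odd and $j\equiv-p$ or $3p\pmod5$. In these cases the addition formulas give
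\begin{equation}\label{eq:K-values}
\begin{array}{c|cc}
 &\cK_k&\lambda\\\hline
 j\equiv-p&-4\sin\frac{\pi(p-3k)}5\,\sin\frac{\pi k}5&-(a+b)\sin\frac{\pi p}5\\[3pt]
 j\equiv3p&4\sin\frac{\pi(2p-k)}5\,\sin\frac{3\pi k}5&-(a-b)\sin\frac{2\pi p}5
\end{array}
\end{equation}
A degenerate class has $\lambda=0$ only when $p\equiv5\pmod{10}$ and $j=0$. We call this class \emph{doubly degenerate}, and the other degenerate classes \emph{simply degenerate}. From \eqref{eq:e-series} and $a^2-b^2=4/\sqrt5$, for small $px$,
\begin{equation}\label{eq:Gamma-tail}
 \Gamma=\begin{cases}\cK_0+O(px)&\text{in a regular class},\\
 \lambda px+O(p^2x^2)&\text{in a simply degenerate class},\\
 p^2x^2/\sqrt5+O(p^3x^3)&\text{in a doubly degenerate class}.\end{cases}
\end{equation}

\subsection{The finite product near a real point}

To a real point $w_0\ge0$ we attach
\begin{equation}\label{eq:scale}
 t=nw_0,\qquad L=\frac1{w_0+1/n}=\frac n{1+t},\qquad
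 \cD_k=\{w:|w-w_0|\le k\varepsilon/L\}.
\end{equation}
Here $\varepsilon$ is a small absolute constant, and $L$ is always assumed to exceed a large absolute constant. For $n=\infty$ we take $w_0>0$, $L=1/w_0$ and $x=0$.

For $w\in\cD_5$ and $k<5n$ we have $|kw-kw_0|\le5\varepsilon(kw_0+5)$. So $\zeta^h\e^{-kw}$ stays away from $[1,\infty)$, and each derivative of $G_h$ at $kw$ is $O(\e^{-kw_0/2})$. For real $u\ge0$, the first two derivatives of $\sum_hG_h(u)=\log(1+\e^{-u}+\dots+\e^{-4u})$ are minus the mean and the variance of a distribution on $\{0,\dots,4\}$. This mean and variance are both $\asymp\e^{-u}$. Summation over $k$ gives
\begin{equation}\label{eq:Phi-bounds}
 -\Phi'(w_0)\asymp L^2,\qquad \Phi''(w_0)\asymp L^3,\qquad \Phi'''(w)\ll L^4\quad(w\in\cD_5).
\end{equation}
We fix $\varepsilon$ so small that $\Phi''(w)/\Phi''(w_0)$ is close to one on $\cD_5$.

Since $-\Phi'(0)=5n^2$, every real $d$ with $0<d\le5pn^2$ has a unique \emph{saddle} $w_0\ge0$, given by
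\begin{equation}\label{eq:saddle}
 d=-p\Phi'(w_0).
\end{equation}
Then $d\asymp pL^2$. Our assumption on $L$ thus excludes only the first $O(p)$ degrees.

The transformation law of the eta function \cite[Section 23.18]{DLMF} gives, for $\Rea w>0$ and $1\le h\le4$,
\begin{equation}\label{eq:eta}
 Q_\infty(\zeta^h\e^{-w})=\omega_h\e^{\kappa/w-w/6}Q_\infty(\zeta^{-\bar h}y),\qquad
 Q_\infty(\e^{-w})=\frac{\sqrt5\,\e^{-5\kappa/w-w/6}}{Q_\infty(y^5)}.
\end{equation}
The omitted factors contribute
\begin{equation}\label{eq:tail}
 \log\frac{Q_n(q)}{Q_\infty(q)}=\sum_{r\ge1}\frac{q^{5nr}}r\Bigl(\frac1{1-q^r}-\frac1{1-q^{5r}}\Bigr).
\end{equation}
In a narrow sector about the positive axis,
\begin{equation}\label{eq:cot}
 \frac1{1-\zeta^h\e^{-w}}=\frac12+\frac\ii2\cot\frac{\pi h}5+\Bigl(\frac12+\frac{\chi(h)}{2\sqrt5}\Bigr)w+O(|w|^2).
\end{equation}
Note that $3/2<6\kappa<2$. If $t\ge1$, then $|x|\le\e^{-4t}$ and $|y|\le\e^{-1/w_0}\le\e^{-L}$ on $\cD_5$, and there
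\begin{equation}\label{eq:modular}
\begin{aligned}
 \Phi(w)&=\kappa/w-w/6+O(L|x|+|y|),\\
 \psi_h(w)&=\log\omega_h-(\zeta^{-\bar h}+\tfrac14)y+O(|x|+|y|^2).
\end{aligned}
\end{equation}
The branch of $\log\omega_h$ is independent of $n$ and $w$, and is identified by comparison with \eqref{eq:EM} at a fixed $z$.

\begin{lemma}\label{lem:psi}
For finite $n$ and $w\in\cD_5$, uniformly in $t\ge0$,
\[
 \psi_h(w)=-\ii\vartheta_h(z)+\chi(h)\frac{\sigma(z)}n+O\Bigl(\frac{|x|}{L^2}+\e^{-L}\Bigr),\qquad
 \sigma(z)=\frac z{2\sqrt5}\,\frac{x(1-x^2)}{1+x+x^2+x^3+x^4}.
\]
\end{lemma}
\begin{proof}
The second fraction in $\sigma$ is $\sum_{r\ge1}\chi(r)x^r$. For $t\le1$, use \eqref{eq:EM} through $k=1$. We have $\mathsf B_2(r/5)=(6\chi(r)-5)/150$, so the quadratic Gauss sum shows that $e_{h,1}$ differs from its mean over $h$ by $\chi(h)\sigma$.

For $t\ge1$, use \eqref{eq:eta} and \eqref{eq:tail}. The terms of \eqref{eq:tail} with $5\mid r$ do not depend on $h$, and neither do the fractions $1/(1-q^{5r})$. Apply \eqref{eq:cot} to the other terms, subtract the mean over $h$, and compare with \eqref{eq:e-series}.
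\end{proof}

\section{The coefficient integral}\label{sec:integral}

\subsection{The complementary arcs}

One inequality covers every radius and every length of the product.

\begin{lemma}\label{lem:circle}
Let $n\le\infty$, and let $\delta$ be the angular distance from $\e^{\ii\theta}$ to the nearest primitive fifth root of unity. Then
\[
 \log|Q_n(\e^{-w_0+\ii\theta})|\le\Phi(w_0)+C-cL\min(1,L\delta)^2.
\]
\end{lemma}
\begin{proof}
For $0\le r\le1$ and $-1\le u<1$, let $f_r(u)=-\frac12\log(1+r^2-2ru)$. The derivatives
\[
 f_r^{(k)}(u)=\frac{(k-1)!}2\Bigl(\frac{2r}{1+r^2-2ru}\Bigr)^k\qquad(k\ge1)
\]
are nonnegative and nondecreasing in $r$. Let $H_r$ be the cubic that agrees with $f_r$ and $f_r'$ at $u_1=\cos(4\pi/5)$ and $u_2=\cos(2\pi/5)$. Then $H_r\le f_r$, because $f_r^{(4)}\ge0$.

Newton's formula writes $H_r-f_r(u_1)$ as a combination of $u-u_1$, $(u-u_1)^2$ and $(u-u_1)^2(u-u_2)$. The coefficients are divided differences, so they are nonnegative, nondecreasing in $r$, and $O(r)$. For $u=\cos\theta$ the three polynomials have nonnegative Fourier coefficients, since $u_1<0$ and
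\[
 4(u-u_1)(u-u_2)=1+2\cos\theta+2\cos2\theta.
\]
Determining the constant term by averaging over the four primitive roots, we obtain
\begin{equation}\label{eq:majorant}
 \log|1-r\e^{\ii\theta}|\le\frac14\log(1+r+\dots+r^4)-\sum_{l=1}^3\beta_l(r)\Bigl(\cos l\theta+\frac14\Bigr).
\end{equation}
The $\beta_l(r)$ are nonnegative, nondecreasing and $O(r)$, and $\beta_1(r)\ge f_r'(u_1)\ge r/4$.

Write $\theta=2\pi h/5+s$ with $|s|\le\pi/5$, and put $\sinc u=(\sin u)/u$. The formula for the Dirichlet kernel gives
\[
 Y_M(\theta):=\sum_{\substack{1\le k\le M\\5\nmid k}}\Bigl(\cos k\theta+\frac14\Bigr)
 =O(1)+\frac M5\begin{cases}1-\sinc Ms,&5\nmid h,\\1+4\sinc Ms,&5\mid h.\end{cases}
\]
The minimum of $\sinc$ exceeds $-1/4$. This is clear for $u\ge4$, and on $[\pi,4]$ we have $|\sinc u|\le1-\pi/4$. Hence $Y_M(\theta)\ge cM\min(1,M\delta)^2-C$.

Apply \eqref{eq:majorant} to each factor of $Q_n$ and sum by parts. The sum belonging to $l$ becomes a combination of the $Y_M(l\theta)$ with nonnegative weights of bounded total mass. For $l=2,3$ it is at least $-C$. For $l=1$ the weights with $M\ge L$ have mass $\beta_1(\e^{-\lceil L\rceil w_0})\gg1$, which gives the stated loss.
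\end{proof}

\subsection{The real saddle}

For $w\in\cD_1$, let $I_w\subset\cD_3$ be the segment $w+\ii(w+1/n)[-\varepsilon,\varepsilon]$. For a holomorphic function $\cB$, define
\begin{equation}\label{eq:T}
 \cT\cB(w)=\frac1\ii\sqrt{\frac{p\Phi''(w)}{2\pi}}\int_{I_w}\e^{p\{\Phi(u)-\Phi(w)-(u-w)\Phi'(w)\}}\cB(u)\,du.
\end{equation}
This is holomorphic in $w$ and does not depend on $w_0$. It is real on the real axis whenever $\cB$ is. By \eqref{eq:Phi-bounds}, the exponent equals $\frac12p\Phi''(w)(u-w)^2+O(pL^4|u-w|^3)$, and its real part is at most $-cpL^3|u-w|^2$. Comparison with the Gaussian gives
\begin{equation}\label{eq:T-bounds}
 |\cT\cB(w)|\ll\|\cB\|,\qquad
 |\cT\cB(w)-\cB(w)|\ll\frac{\|\cB\|+\|\cB'\|/L}{\sqrt{pL}},
\end{equation}
where the norms are suprema over $I_w$. In particular, $\cT1$ is close to one. We put $\cM\cB=\cT\cB/\cT1$.

Let $d\equiv j\pmod5$ have saddle $w$. Suppose that a power series $E$ satisfies
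\begin{equation}\label{eq:fold}
 \sum_{h=0}^4\zeta^{-hj}E(\zeta^h\e^{-u})=\e^{p\Phi(u)}\cB(u)\mathbf 1_{I_w}(u)+O(\e^{p\Phi(w)-cpL})
\end{equation}
for $u\in w+\ii[-\pi/5,\pi/5]$. Then Cauchy's formula gives
\begin{equation}\label{eq:extract}
 [q^d]E=\cN_p(d)\bigl\{\cT\cB(w)+O(\e^{-cpL})\bigr\},\qquad
 \cN_p(d)=\frac{\e^{p\Phi(w)+dw}}{\sqrt{2\pi p\Phi''(w)}}.
\end{equation}
By Lemma~\ref{lem:circle} this applies to $E=Q_n^p$ and $\cB=\cA$. Therefore
\begin{equation}\label{eq:interpolant}
 c_d/\cN_p(d)=f(w)+O(\e^{-cpL}),\qquad f=\cT\cA.
\end{equation}

\subsection{The complex saddles}

When $p$ is large, the four terms of $\cA$ vary too quickly for \eqref{eq:T-bounds}. Each then needs its own saddle.

\begin{lemma}\label{lem:complex}
Let $w\in\cD_1$, $0<\delta\le\varepsilon/L$ and $\nu=L^3\delta^2$. Let $\psi$ be holomorphic, with $|\psi|\le\mu$, on the $\delta$-neighbourhood of $I_w$. If $\mu/\nu$ and $1/(p\nu)$ are sufficiently small, then $\cM(\e^{p\psi})(w)=\e^{pJ(w)}$, where
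\begin{equation}\label{eq:J}
 J=\cM\psi-\frac{(\psi')^2}{2\Phi''}+O\Bigl(\frac{\mu^2}\nu\Bigl(\frac\mu\nu+\frac1{p\nu}\Bigr)\Bigr),\qquad
 \cM\psi=\psi+O\Bigl(\frac\mu{\sqrt{p\nu}}\Bigr).
\end{equation}
The logarithm is continued along $s\psi$, $0\le s\le1$, and is thus holomorphic in $w$.
\end{lemma}
\begin{proof}
The second estimate follows from \eqref{eq:T-bounds} and Cauchy's inequality. For the first, put $\phi=\psi/\mu$. For complex $s$ with $|s|\le c\nu$, consider
\[
 \Psi(u)=\Phi(u)-\Phi(w)-(u-w)\Phi'(w)+s\phi(u).
\]
On the $\delta/2$-neighbourhood of $I_w$, the quotient $\Psi''/\Phi''(w)$ is close to one and $\Psi'''\ll L^3/\delta$. So $\Psi$ has a unique critical point $u_s=w+O(\delta|s|/\nu)$ there. The critical value $Y(s)$ is holomorphic and $O(\nu)$. It satisfies $Y(0)=0$ and $Y'(s)=\phi(u_s)$. Hence, for $|s|\le c\nu/2$,
\[
 Y(s)=s\phi(w)-\frac{s^2\phi'(w)^2}{2\Phi''(w)}+O(|s|^3/\nu^2).
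\]
Translate $I_w$ by $u_s-w$. On the new segment and the two connecting segments,
\[
 \Rea\{\Psi(u)-Y(s)\}\le-cL^3|u-u_s|^2.
\]
The Gaussian comparison now gives
\[
 \cT(\e^{ps\phi})(w)=\e^{pY(s)}\sqrt{\Phi''(w)/\Psi''(u_s)}\,\bigl\{1+O((p\nu)^{-1/2})\bigr\}.
\]
Thus $p^{-1}\log\cM(\e^{ps\phi})-Y(s)$ is holomorphic and $O(1/p)$ for $|s|\le c\nu$. It vanishes at $s=0$, so it is linear in $s$ up to $O(|s|^2/(p\nu^2))$. The derivative of $p^{-1}\log\cM(\e^{ps\phi})$ at zero is $\cM\phi$. Taking $s=\mu$ proves \eqref{eq:J}.
\end{proof}

\section{The inner saddle range}\label{sec:inner}

Give a degree $d\le5pn^2$ the parameter $t=nw_0$ of its saddle, and give $10pn^2-d$ the parameter $-t$. Put $T=2\log(pn)$. In this section $x=\e^{-5|t|}$ and $L=n/(1+|t|)$. The symbol $o(\cdot)$ refers to $n/\log^2(2p)\to\infty$, uniformly in $p$ and $|t|\le T$. In this limit $n/T^2\to\infty$ and $L\ge\sqrt n$, and $\e^{-cL}$ is smaller than any fixed power of $1/(pn)$.

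\begin{proposition}\label{prop:inner}
Let $p\ge1$ and $n\ge C_2\log^2(2p)$, with $C_2$ sufficiently large. In the range $|t|\le T$, class $j$ has exactly $Z_{p,j}+2$ sign changes if it is doubly degenerate, and exactly $Z_{p,j}$ otherwise.

For $T/2\le t\le T$ the coefficients are nonzero. They have the sign of $\cK_0$, $\lambda$ or $-1$, according as the class is regular, simply degenerate or doubly degenerate. For fixed $p$, the sign changes with $t>0$ are located as in Theorem~\ref{thm:count}\textup{(i)} and \textup{(ii)}.
\end{proposition}

\subsection{Two unequal waves}

\begin{lemma}\label{lem:waves}
For $|t|\le T$, a positive multiple of $c_d$ equals $g(t)+O(\e^{-cpL})$, where
\begin{equation}\label{eq:g}
 g=\cos\Theta_1+\e^{-\varsigma}\cos\Theta_2.
\end{equation}
The functions $\Theta_h$ and $\varsigma$ are continuous, $\varsigma$ is even, and
\begin{align}
 \Theta_h&=p\vartheta_h+2\pi hj/5+o(px),\label{eq:Theta}\\
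 \varsigma&=\frac{2p\sigma}n+\frac{2pn^2U'W'}{25\,\Phi''(t/n)}+o(px/L)\qquad(t\ge0).\label{eq:varsigma}
\end{align}
Both estimates may be differentiated once, with one-sided derivatives at zero. In particular,
\begin{equation}\label{eq:wave-bounds}
 \Theta_1'-|\Theta_2'|\gg px,\qquad \Theta_h'\ll px,\qquad
 \varsigma\asymp px/L,\qquad \varsigma'\ll\varsigma.
\end{equation}
\end{lemma}
\begin{proof}
Let $t\ge0$, $|z-t|\le\varepsilon$ and $\delta=\varepsilon/n$. On the $\delta$-neighbourhood of $I_w$ we have $\Rea(nu)=t+O(1)$. Lemma~\ref{lem:psi} therefore gives $\psi_h-\log\omega_h=O(x)$ there. Apply Lemma~\ref{lem:complex} with $\mu\asymp x$ and $\nu\asymp n/(1+t)^3$. We have
\[
 \mu/\nu\ll1/n,\qquad 1/(p\nu)=o(1),\qquad \mu^2/\nu\ll x/L.
\]
Hence $\cM(\e^{p\psi_h})=\e^{pJ_h}$, with
\[
 J_h=-\ii\cM\vartheta_h+\chi(h)\frac{\sigma(z)}n+\frac{n^2\vartheta_h'(z)^2}{2\Phi''(w)}+o(x/L),\qquad
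 \cM\vartheta_h=\vartheta_h+o(x).
\]
The errors are holomorphic in $z$, so their derivatives obey the same bounds. For real $z=t$, put
\[
 \Theta_h=2\pi hj/5-p\Ima J_h,\qquad \varsigma=p\Rea(J_1-J_2).
\]
Then $f=2(\cT1)\e^{p\Rea J_1}g$, and $\Rea J_1=O(1)$. So \eqref{eq:g} follows from \eqref{eq:interpolant}. The term $\cM\vartheta_h$ is real and contributes nothing to $\varsigma$. Since $(\vartheta_1')^2-(\vartheta_2')^2=4U'W'/25$, we obtain \eqref{eq:Theta} and \eqref{eq:varsigma}.

At $w=0$ the segment $I_w$ is imaginary. On it, $\Ima\mathscr L_h(\ii s)=-5n^2s$ for every $h$. Thus $\psi_h$ and the exponent in \eqref{eq:T} are real, and so is $J_h(0)$. We may therefore extend $\Theta_h-2\pi hj/5$ as a continuous odd function and $\varsigma$ as an even function. By \eqref{eq:reciprocity}, this extends \eqref{eq:g} to negative $t$.

The two main terms in \eqref{eq:varsigma} are nonnegative. The first is $\asymp ptx/n$ for $t\ge1$, and the second is $\asymp px^2(1+t)^3/n$ for all $t\ge0$. Together with \eqref{eq:speeds}, this gives \eqref{eq:wave-bounds}.
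\end{proof}

\subsection{Counting the transitions}

\begin{proof}[Proof of Proposition~\ref{prop:inner}]
Fix a small absolute $\eta>0$, and define $t_*$ by $p\e^{-5t_*}=\eta$. Then $t_*<T/2$. By \eqref{eq:Gamma-tail}, applied to the classes $\pm j$, all real zeros of $\Gamma$ lie in $(-t_*,t_*)$, and $|\Gamma(\pm t_*)|\gg1$. Write $\rho=\e^{-\varsigma}<1$.

First let $|t|\le t_*$, and suppose that $|g|\le(1-\rho)/6$. Then
\[
 \sin^2\Theta_1=1-(g-\rho\cos\Theta_2)^2\ge\rho^2\sin^2\Theta_2+\frac{1-\rho}2.
\]
Moreover,
\[
 |\rho'|\ll\varsigma\e^{-\varsigma}\le\sqrt{\varsigma(1-\rho)}=o\bigl(px\sqrt{1-\rho}\bigr),
\]
because $\varsigma\ll px/L$ and $px\ge\eta$. Differentiating \eqref{eq:g}, we find that $g'$ has the sign of $-\sin\Theta_1$, and
\begin{equation}\label{eq:transversal}
 |g'|\ge(\Theta_1'-|\Theta_2'|)\,|\sin\Theta_1|-|\rho'|\gg px\sqrt{1-\rho}.
\end{equation}

For $0\le r\le1$, replace $\varsigma$ by $r\varsigma$ and $\Theta_h$ by $r\Theta_h+(1-r)(p\vartheta_h+2\pi hj/5)$. This deforms $g$ into $\Gamma/2$. For $r>0$ the preceding argument shows that all zeros in $[-t_*,t_*]$ are simple. For $r=0$ this is Lemma~\ref{lem:simple}. The endpoint values stay at $\Gamma(\pm t_*)/2+o(1)\ne0$. The number of zeros is therefore constant, and $g$ has exactly $Z_{p,j}$ of them.

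We now pass to the integers. Consecutive degrees of the class have parameters at distance $\asymp(1+|t|)^3/(pn^2)$. Over such a step, both $g$ and $\rho$ change by $o(1-\rho)$. By \eqref{eq:transversal}, the set where $|g|\le(1-\rho)/6$ consists of one interval about each zero, on which $g/(1-\rho)$ runs monotonically between $-1/6$ and $1/6$. Both $1-\rho$ and the increments of $g$ over a step in these intervals exceed $(pn)^{-C}$. They dominate the error $O(\e^{-cpL})$. So the normalized coefficients are strictly monotone in each interval and have the sign of $g$ elsewhere. This gives exactly $Z_{p,j}$ sign changes.

For fixed $p$, we have $2g\to\Gamma$ uniformly on $[-t_*,t_*]$ and $d\sim-pn^2F'(t)$. This gives the positions in (i).

Next let $t_*\le t\le T$; negative $t$ is symmetric. Here $2g=\Gamma+o(px)$. In a regular or simply degenerate class, \eqref{eq:Gamma-tail} shows that the coefficients keep the sign of $\cK_0$ or $\lambda$. In a doubly degenerate class, write
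\[
 g=g_1-g_2,\qquad g_1=\cos\Theta_1+\cos\Theta_2,\qquad g_2=(1-\rho)\cos\Theta_2.
\]
Up to factors $1+O(\eta)+o(1)$, we have $\Theta_1-p\pi/5=-apx/2$ and $\Theta_2=-bpx/2$, and likewise for the derivatives. Here $p\pi/5$ is an odd multiple of $\pi$. Also, $\varsigma$ and its derivative are relatively close to $ptx/(\sqrt5\,n)$ and its derivative when $\eta$ is small. It follows that
\[
 g_1\asymp p^2x^2,\qquad g_1'/g_1<-9,\qquad g_2\asymp ptx/n,\qquad g_2'/g_2>-6.
\]
Thus $g_1/g_2\asymp pnx/t$ has logarithmic derivative below $-3$. It is large at $t_*$ and small for $t\ge T/2$. The error $O(\e^{-cpL})/g_2$ is again negligible in comparison with a step. So there is exactly one further sign change, from positive to negative.

For fixed $p$ it occurs at $5t\sim\log n$. By \eqref{eq:modular} and Cauchy's inequality, its degree is $d\sim p\kappa n^2/t^2$. This is (ii).
\end{proof}

\section{The transition indices}\label{sec:index}

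In this section $p$ is fixed, and $t_0>0$ is a zero of $\Gamma$. Define $\Gamma_0=\Gamma,\Gamma_1,\Gamma_2,\dots$ by the formal identity
\[
 \sum_{h=1}^4\zeta^{-hj}\exp\Bigl(p\sum_{k\ge0}e_{h,k}n^{-k}\Bigr)=\sum_{k\ge0}\Gamma_kn^{-k}.
\]
We work on the disc $|z-t_0|\le5\varepsilon(1+t_0)$, which is $n\cD_5$. There $\Rea F''>0$, so $P(z)=p\{F'(z)-F'(t_0)\}$ has just one zero, and it is simple. Put $\alpha_0=-pF'(t_0)$ and $u_0=\Gamma/P$. By Lemma~\ref{lem:simple}, $u_0(t_0)\ne0$. For $k\ge1$, define a real number $\alpha_k$ and a holomorphic function $u_k$ by
\begin{equation}\label{eq:recursion}
 Pu_k=\Gamma_k-u_{k-1}'-\sum_{i=1}^k\alpha_iu_{k-i}.
\end{equation}
Here $\alpha_k$ is the unique number for which the right side vanishes at $t_0$. Finally, set
\begin{equation}\label{eq:abc}
 \alpha=\frac{\alpha_0}5,\qquad\beta=\frac{\alpha_1}5,\qquad\gamma=\frac{\alpha_2-j}5.
\end{equation}
With all functions evaluated at $t_0$, the first step gives
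\begin{equation}\label{eq:beta}
 5\beta=\frac{pF''\Gamma_1}{\Gamma'}-\frac{\Gamma''}{2\Gamma'}+\frac{F'''}{2F''},
\end{equation}
in agreement with \cite{J5}.

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
By \eqref{eq:EM} and \eqref{eq:T-bounds}, $f(z/n)\to\Gamma(z)$ uniformly on a complex neighbourhood of $t_0$. So $f(z/n)$ has a real zero $t_n\to t_0$, and its derivative is bounded away from zero on a fixed interval about $t_0$. Put $d_n=-p\Phi'(t_n/n)$. By \eqref{eq:interpolant}, a coefficient with parameter in this interval has the sign of $\Gamma'(t_0)(d_n-d)$, unless $d-d_n=O(\e^{-cn})$.

To locate $d_n$, fix $R\ge2$ and put
\[
 d^*=\sum_{k=0}^R\alpha_kn^{2-k},\qquad u=\sum_{k=0}^Ru_kn^{-k},\qquad \mathcal E(z)=\e^{pnF(z)+d^*z/n}.
\]
The expansion \eqref{eq:EM} and the recursion \eqref{eq:recursion} give
\[
 \e^{p\Phi(z/n)+d^*z/n}\cA(z/n)=\frac1n(u\mathcal E)'(z)+O\bigl(n^{-R-1}|\mathcal E(z)|\bigr).
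\]
Let $w^*$ be the saddle of $d^*$, so that $nw^*\to t_0$, and integrate over $I_{w^*}$. The exact derivative leaves exponentially small endpoint terms. Since $\Phi(z/n)=nF(z)+O(1/n)$, the first bound in \eqref{eq:T-bounds} gives $f(w^*)=O(n^{-R-1})$. Hence $nw^*-t_n=O(n^{-R-1})$ and
\[
 d_n=d^*+O(n^{1-R}).
\]
The case $R=2$ proves \eqref{eq:rounding}.

We turn to the arithmetic assertion. At $t_0$, one of $\e^{2\ii U},\e^{2\ii W}$ is a root of unity. Both are nonconstant rational functions of $\e^{-5t}$ with algebraic coefficients. Hence $\e^{-5t_0}$ is algebraic, and $t_0$ is transcendental by the Hermite--Lindemann theorem. By \eqref{eq:ehk}, the values $\Gamma'(t_0)$, $\Gamma''(t_0)$ and $\Gamma_1(t_0)/t_0$ are algebraic. Differentiating $(zF)'=\log(1+x+\dots+x^4)$ shows that
\[
 t_0F''+2F'\qquad\text{and}\qquad t_0F'''+3F''
\]
are algebraic too.

Suppose that $\alpha$ is algebraic. Then $t_0F''$ is a nonzero algebraic number. So $F''\Gamma_1$ and $F'''/F''+3/t_0$ are algebraic. By \eqref{eq:beta}, $5\beta+3/(2t_0)$ is algebraic, and $\beta$ is transcendental.

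By Weyl's theorem, $\alpha n^2+\beta n+\gamma$ is now equidistributed modulo one. It is within $O(1/n)$ of an integer only on a set of density zero. The remaining assertions follow from \eqref{eq:rounding}.
\end{proof}

\section{The outer region and the linear transitions}\label{sec:outer}

For any $p\ge1$, let $D_p=C_1p\log^2(2p)$ and $n\ge C_2\log^2(2p)$, and put
\[
 D'=\frac{D_p}{\sqrt{C_1}},\qquad D^*=\frac{pn^2}{5\log^2(pn)}.
\]
We treat the degrees $D_p\le d\le D^*$. We choose $C_1$ large, and then $C_2$ large in terms of $C_1$. In this section $o(1)$ denotes a quantity made arbitrarily small by these choices, and the implied constants are independent of $C_1,C_2$ until these are fixed.

A degree $d\ge D'$ has $L\gg C_1^{1/4}\log(2p)$. By \eqref{eq:modular}, the saddle of $D^*$ satisfies $nw=(\sqrt{5\kappa}+o(1))\log(pn)$, for $\Phi$ as well as for $\Phi_\infty$. Since $1<5\kappa<4$, its parameter lies strictly between $T/2$ and $T$. At the saddle of any degree in $[D',D^*]$ we therefore have
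\begin{equation}\label{eq:quiet}
 p^2L^3\e^{-L}=o(1),\qquad L\le n,\qquad |\e^{-5nw}|\le(pn)^{-4}\quad(w\in\cD_5).
\end{equation}

In a regular class, \eqref{eq:modular} gives $\cA=\cK_0+o(1)$. By \eqref{eq:interpolant}, $c_d$ has the sign of $\cK_0$ for $D_p\le d\le D^*$. The same argument with $n=\infty$ gives
\begin{equation}\label{eq:b-regular}
 b_p(d)=\cN_p(d)\{\cK_0+o(1)\}\qquad(d\ge D_p).
\end{equation}
In \eqref{eq:b-regular} and the rest of this section, saddles, $\cT$ and $\cN_p$ refer to $\Phi_\infty$, and $L=1/w_0$. Note that
\begin{equation}\label{eq:logN}
 \log\cN_p(d)=2\sqrt{p\kappa d}+O(p+\log d).
\end{equation}
From now on the class is degenerate. We write $c_d=b_p(d)+r_d$ and estimate the two terms separately.

\subsection{The infinite product}

Let $\ell=2$ if $p\equiv3\pmod{10}$ and $p>3$, and let $\ell=1$ otherwise. By \eqref{eq:K-values}, $\cK_k=0$ for $k<\ell$. If $p\ge7$, then $\cK_\ell\ne0$ and
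\[
 p':=p-6\ell\ge p/13.
\]
Folding \eqref{eq:eta} gives
\begin{equation}\label{eq:folded-infinite}
 \sum_{h=1}^4\zeta^{-hj}Q_\infty(\zeta^h\e^{-w})^p=\e^{p(\kappa/w-w/6)}\sum_{k\ge\ell}b_p(k)\cK_ky^k.
\end{equation}
This has the size of $\e^{p'\kappa/w}$, so Lemma~\ref{lem:circle} alone does not control the complementary arcs. We remove the cancellation algebraically.

Let $G=1/(q^5,q^{20};q^{25})_\infty$ and $H=1/(q^{10},q^{15};q^{25})_\infty$ be the Rogers--Ramanujan products at $q^5$, and put $R=qH/G$. The classical five-dissection, recalled in \cite[Section 5.1]{J5}, is
\begin{equation}\label{eq:dissection}
 Q_\infty(q)=G^2-qGH-q^2H^2=G^2(1-R-R^2).
\end{equation}
Multiplying the five equations obtained by $q\mapsto\zeta^hq$ gives
\begin{equation}\label{eq:norm}
 G^{10}\Delta(R)=Q_\infty(q^5)=\frac1{GH},\qquad \Delta(R)=1-11R^5-R^{10}.
\end{equation}
Let $\cP(R)$ be the part of $(1-R-R^2)^p$ with exponents congruent to $j$ modulo five. Then
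\[
 \sum_{d\equiv j}b_p(d)q^d=G^{2p}\cP(R).
\]

\begin{lemma}\label{lem:divisible}
The polynomial $\cP$ is divisible by $\Delta^\ell$. In particular, $b_p(d)$ vanishes throughout a degenerate class if $p\in\{1,3\}$, and $b_5(5m)=b_1(m)$.
\end{lemma}
\begin{proof}
Fix $p$ and let $q=\e^{-w}$ with $w\downarrow0$. By \eqref{eq:eta} and \eqref{eq:dissection},
\[
 G^2=\frac15\sum_{h=0}^4Q_\infty(\zeta^hq)\asymp\e^{\kappa/w},\qquad 1-R-R^2\asymp y.
\]
Thus $|R-\varphi^{-1}|\asymp y$. By \eqref{eq:eta} and \eqref{eq:folded-infinite}, $\cP(R)=O(y^\ell+y^p)=O(y^\ell)$. So $\cP$ vanishes to order at least $\ell$ at $\varphi^{-1}$. Now $\cP$ is $R^j$ times an integer polynomial in $R^5$, and the minimal polynomial of $\varphi^{-5}$ is $X^2+11X-1$. This proves the divisibility.

Since $\deg\cP\le2p$, we get $\cP=0$ for $p=1,3$ and $\cP=\Delta$ for $p=5$. The last identity follows from \eqref{eq:norm}.
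\end{proof}

\begin{lemma}\label{lem:b}
Let $p\ge7$ and $d\ge D_p$, and let $w'$ be the saddle of $d$ for the power $p'$. Then
\[
 b_p(d)=b_p(\ell)\cK_\ell\,\cN_{p'}(d)\bigl\{f_1(w')+O(\e^{-cp/w'})\bigr\}.
\]
The function $f_1$ is holomorphic and independent of $d$, and equals $1+o(1)$ on $\cD_1$.
\end{lemma}
\begin{proof}
We verify \eqref{eq:fold} with $p'$ in place of $p$. Cauchy's inequality at radius $1/p$ gives $b_p(k)\ll p^k$. Also $b_p(1)=-p$ and $b_p(2)=p(p-3)/2$. So \eqref{eq:folded-infinite} equals $b_p(\ell)\cK_\ell\,\e^{p'\Phi_\infty(w)}(1+o(1))$ on $\cD_5$. The term $h=0$ of \eqref{eq:fold} has modulus at most one there, by \eqref{eq:eta}.

It remains to bound $G^{2p}\cP(R)$ for $q=\e^{-w'-\ii s}$ with $\varepsilon w'\le|s|\le\pi/5$. Put $M=\max(|G|,|qH|)$. Both $G^2$ and $-q^2H^2$ are residue components of $Q_\infty$, so Lemma~\ref{lem:circle} gives $M^2\le\e^{(\kappa-c)/w'}$.

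Suppose first that $1/2\le|R|\le2$. On $|R|=2$ we have $|\cP|\le7^p$ and $|\Delta|\ge1$. Lemma~\ref{lem:divisible} and the maximum principle give $|\cP|\le7^p|\Delta|^\ell$ for $|R|\le2$. By \eqref{eq:norm}, $|\Delta|\asymp M^{-12}$. Hence
\[
 |G^{2p}\cP(R)|\le C^pM^{2p'}.
\]
For all other $R$ we have $|\Delta(R)|\gg\max(1,|R|)^{10}$. Then \eqref{eq:norm} and Lemma~\ref{lem:circle} give $M^{10}\ll|Q_\infty(q^5)|\ll\e^{\kappa/(5w')}$. Therefore
\[
 |G^{2p}\cP(R)|\le3^pM^{2p}\le C^p\e^{p\kappa/(25w')}.
\]
Since $p'\ge p/13$, both bounds are $O(\e^{p'\Phi_\infty(w')-cp/w'})$. Now apply \eqref{eq:extract} and \eqref{eq:T-bounds}.
\end{proof}

\subsection{The finite tail}

\begin{lemma}\label{lem:r}
Let $D'\le d-5n\le D^*$, and let $w$ be the saddle of $d-5n$ for the power $p$. Then
\[
 r_d=p\,\cN_p(d-5n)\bigl\{f_2(w)+O(\e^{-cp/w})\bigr\}.
\]
The function $f_2$ is holomorphic and independent of $d$. On $\cD_1$ it equals $\lambda(1+o(1))$ in a simply degenerate class, and $-(2w/\sqrt5)(1+o(1))$ in a doubly degenerate class.
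\end{lemma}
\begin{proof}
We have $r_d=[q^{d-5n}]E$, where $E=q^{-5n}(Q_n^p-Q_\infty^p)$. Each bracket in \eqref{eq:tail} is $O(L)$. By \eqref{eq:quiet}, $pL^2|q|^{5n}\le L^{-2}$ whenever $|q|=|\e^{-u}|$ with $u\in\cD_5$. Exponentiating \eqref{eq:tail} therefore gives
\begin{equation}\label{eq:E}
 E(q)=p\,Q_\infty(q)^p\Bigl\{\frac1{1-q}-\frac1{1-q^5}+O(L^{-2})\Bigr\}.
\end{equation}
Lemma~\ref{lem:circle} bounds the complementary arcs. On the four principal arcs use \eqref{eq:modular} and \eqref{eq:cot}. The terms independent of $h$ cancel, since $\cK_0=0$. So \eqref{eq:fold} holds for $E/p$, with
\[
 \cB(u)=\lambda+\frac u{2\sqrt5}\sum_{h=1}^4\chi(h)\omega_h^p\zeta^{-hj}+O(L^{-2}).
\]
In a doubly degenerate class $\omega_h^p=-\chi(h)$, and the sum is $-4$. Apply \eqref{eq:extract} and \eqref{eq:T-bounds}.
\end{proof}

We also need a crude bound. At a real point $w$ satisfying \eqref{eq:quiet}, we have $|Q_\infty|^p\ll\e^{p\Phi_\infty(w)}$ on the whole circle $|q|=\e^{-w}$, by Lemma~\ref{lem:circle} and \eqref{eq:modular}. So \eqref{eq:E} gives, for every $d$,
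\begin{equation}\label{eq:r-crude}
 |r_d|\ll(p/w)\exp\{p\Phi_\infty(w)+(d-5n)w\}.
\end{equation}

\subsection{Comparison of the two terms}

\begin{proposition}\label{prop:outer}
Let $p\ge4$ and $(p,j)\ne(5,0)$. The numbers $b_p(d)$ with $d\equiv j\pmod5$ and $d\ge D_p$ are nonzero and have one sign. In the degrees $D_p\le d\le D^*$, class $j$ of $Q_n^p$ has one sign change in the four cases of Theorem~\ref{thm:count}\textup{(iii)}, and none otherwise. For fixed $p$, its position is as stated there.
\end{proposition}
\begin{proof}
The regular classes have been treated. So let the class be degenerate, which forces $p\ge7$. The first assertion is contained in Lemma~\ref{lem:b}.

We show that $|r_d/b_p(d)|<1$ at the start. At the first degree $d\ge D_p$ of the class, $1/w'\asymp\sqrt{C_1}\log(2p)$. Apply \eqref{eq:r-crude} at $w'$ and divide by the formula of Lemma~\ref{lem:b}. This gives
\[
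 |r_d/b_p(d)|\ll(p/w')^3\exp(12\kappa/w'-5nw')=o(1).
\]
Next suppose that $d\ge D_p$ and $d-5n\le D'+5$. Applying \eqref{eq:r-crude} at the saddle of $D'$ gives $|r_d|\le\exp(C\sqrt{pD'})$. On the other hand, $|b_p(d)|\ge\exp(c\sqrt{pD_p})$. The quotient is again $o(1)$.

For $d-5n\ge D'$ both lemmas apply, and $r_d$ has constant sign. We claim that $|r_d/b_p(d)|$ increases strictly there. By \eqref{eq:Phi-bounds}, the logarithmic derivative of $\cN_p$ with respect to the degree is $w+O(w^2/p)$. A step of five in the degree moves the saddle by $O(w^3/p)$. By Cauchy's inequality, $f_1$ and $f_2$ have logarithmic derivative $O(L)$. Hence
\begin{equation}\label{eq:ratios}
 \log\frac{r_{d+5}}{r_d}=5w+O(w^2/p),\qquad
 \log\frac{b_p(d+5)}{b_p(d)}=5w'+O\bigl((w')^2/p\bigr).
\end{equation}
By \eqref{eq:modular}, the two saddle equations are
\[
 d-5n-\frac p6=\frac{p\kappa}{w^2}\{1+o(1/p)\},\qquad
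 d-\frac{p'}6=\frac{p'\kappa}{(w')^2}\{1+o(1/p)\}.
\]
The first left side is the smaller one, and $p/p'\ge1+6/p$. So $(w/w')^2\ge1+5/p$ and $w-w'\gg w/p$. This dominates the errors in \eqref{eq:ratios} and proves the claim.

There is thus at most one sign change. The initial sign is that of $b_p(\ell)\cK_\ell$. The final sign is given by Proposition~\ref{prop:inner}. From \eqref{eq:K-values} we obtain
\[
\begin{array}{c|cc|cc|c|cc|cc}
 p\bmod10&1&1&3&3&5&7&7&9&9\\
 j&3&4&2&4&0&1&3&1&2\\\hline
 \text{initial}&-&-&+&-&+&-&+&-&+\\
 \text{final}&-&-&-&+&-&-&+&+&+
\end{array}
\]
The signs differ in exactly the four stated cases. For fixed $p$, \eqref{eq:logN} shows that the transition satisfies
\[
 \sqrt{p(d-5n)}-\sqrt{p'd}=O(\log n).
\]
Hence $d=5pn/(6\ell)+O(\sqrt n\log n)$.
\end{proof}

\begin{proposition}\label{prop:small}
In the degrees $0\le d\le D^*$, a degenerate class has $O(1)$ sign changes if $p\in\{1,3\}$, and $5n/12+O(\sqrt n\log n)$ sign changes if $p=5$.
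\end{proposition}
\begin{proof}
We have $r_d=0$ for $d\le5n$, and we may ignore the boundedly many degrees between $5n$ and $5n+D'$. For $p=1,3$, Lemma~\ref{lem:divisible} gives $c_d=r_d$, and Lemma~\ref{lem:r} proves the assertion.

For $p=5$ we have $c_{5m}=b_1(m)+r_{5m}$. By \eqref{eq:dissection}, $b_1(m)$ is positive for $5\mid m$, negative for $m\equiv1\pmod5$, and nonpositive otherwise. Beyond the ignored degrees, $r_{5m}<0$. For $5\mid m$, Lemma~\ref{lem:r}, \eqref{eq:b-regular} and \eqref{eq:logN} give
\[
 \log\frac{|r_{5m}|}{b_1(m)}=2\sqrt\kappa\,\bigl(5\sqrt{m-n}-\sqrt m\bigr)+O(\log n).
\]
The main term increases with $m$ and vanishes at $m=25n/24$. Apart from $O(\sqrt n\log n)$ indices, there are therefore two sign changes per five indices before this point, and none after it.
\end{proof}

\section{The initial range and completion of the proof}\label{sec:completion}

The constants $C_1,C_2$ are now fixed. For the remaining degrees we bound the number of zeros of the interpolant $f$ in \eqref{eq:interpolant}.

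\begin{proposition}\label{prop:initial}
Fix $C_3>0$. For all $n,p\ge1$, each class has $O(p)$ sign changes in the degrees
\[
 0\le d\le\min\{5pn^2,\ C_3p\log^4(2p)\}.
\]
The implied constant depends only on $C_3$.
\end{proposition}
\begin{proof}
If $n$ or $p$ is bounded, there are only $O(p)$ such degrees. So assume that
\[
 \Lambda=\min\{n^{1/3},\sqrt{\log p}\}
\]
is large. We discard the $O(p)$ degrees for which $L$ is below a large constant. All the others have $L\le\Lambda^5$.

We first find a point where $f$ is not small. Take $w_0=1/\Lambda$, so that $t\ge\Lambda^2$. By \eqref{eq:modular}, $\psi_h-\log\omega_h=O(\e^{-\Lambda})$ on $\cD_5$. Choose $w$ with $1/w=\Lambda+\ii s$, where $s$ is real and bounded, such that $y=-\zeta|y|$. Here $|y|=\e^{-6\kappa\Lambda}$. Apply Lemma~\ref{lem:complex} with $\delta=\varepsilon/L$. Since $6\kappa<2$ and $p\ge\e^{\Lambda^2}$, it gives, as $\Lambda\to\infty$,
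\[
 \log|\cM(\e^{p\psi_h})(w)|=p|y|\bigl\{\Rea(\zeta^{1-\bar h}+\zeta/4)+o(1)\bigr\}.
\]
The real part exceeds $1$ for $h=1$ and is below $1/2$ for the other $h$. As $p|y|\to\infty$, we get $|f(w)|\ge1$.

Next we propagate this bound. Use the variable $\xi=-\log(w+1/n)$. Take real points $\xi_i=\log L_i\le\log n$, with spacing $r_0=\varepsilon/16$, covering the range of $L$ up to $\min(n,\Lambda^5)$. The function $f$ is holomorphic on $|\xi-\xi_i|\le8r_0$. There, by \eqref{eq:T-bounds}, \eqref{eq:modular} and Lemma~\ref{lem:psi},
\[
 \log|f|\le M_i:=C\bigl(1+p\e^{-L_i}+p\e^{-n/L_i}\bigr).
\]
Let $m_i\ge0$ be minimal such that $|f|\ge\e^{-m_i}$ somewhere in $|\xi-\xi_i|\le r_0$. We have shown that $m_{i_0}=0$ for an index with $\Lambda/2\le L_{i_0}\le2\Lambda$. Hadamard's three circles theorem, with radii $r_0,2r_0,4r_0$, gives $m_i\le2m_{i\pm1}+M_i$. Therefore
\[
 m_i\le\sum_k\max(L_i/L_k,L_k/L_i)^CM_k,
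\]
where $k$ runs between $i_0$ and $i$.

The constant terms of the $M_k$ contribute $\Lambda^{O(1)}\ll p/L_i$. If $L_i\le L_{i_0}$, the other terms contribute
\[
 \ll p\sum_{L_k\ge L_i}L_k^C\e^{-L_k}\ll p/L_i.
\]
If $L_i>L_{i_0}$, they contribute
\[
 \ll p\Lambda^{O(1)}\e^{-\Lambda/2}+p\sum_{L_k\le L_i}(n/L_k)^C\e^{-n/L_k}\ll p/L_i+pL_i/n.
\]
Since the $L_i$ form a geometric progression, we conclude that
\begin{equation}\label{eq:budget}
 B_i:=m_i+M_i\ll p\Bigl(\frac1{L_i}+\frac{L_i}n\Bigr),\qquad\sum_iB_i\ll p.
\end{equation}

Finally we count sign changes on $[\xi_i-r_0,\xi_i+r_0]$. Choose $\xi_*$ within $r_0$ of $\xi_i$ at which $|f|\ge\e^{-m_i}$. By Jensen's formula, $f$ has $O(B_i)$ zeros in $|\xi-\xi_*|\le4r_0$. Divide $f$ by the monic polynomial with these zeros. The maximum principle and Harnack's inequality bound the quotient below by $\e^{-CB_i}$ on $|\xi-\xi_*|\le2r_0$.

By Cartan's lemma \cite[Lecture 11]{Levin}, a monic polynomial of degree $k$ has modulus at least $(\theta/\e)^k$ outside at most $k$ discs whose radii sum to at most $2\theta$. Take $\theta=L_i^{-3}$. Then
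\[
 |f|\ge\e^{-Cp\log L_i}
\]
on our interval, outside $O(B_i)$ subintervals of total length $O(L_i^{-3})$. This bound exceeds the error in \eqref{eq:interpolant}. So the coefficients have constant sign on each of the $O(B_i)$ remaining subintervals. The saddles of consecutive degrees have spacing $\asymp1/(pL_i^2)$ in $\xi$, so the exceptional subintervals contain $O(B_i+p/L_i)$ degrees. Summing over $i$ and using \eqref{eq:budget} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The ranges of Propositions~\ref{prop:inner} and \ref{prop:outer} overlap near $D^*$, where the coefficients are nonzero and have constant sign. Reciprocity identifies the upper outer range of class $j$ with the lower outer range of class $-j$. The number of sign changes in $[D_p,10pn^2-D_p]$ is therefore $Z_{p,j}$, increased as follows:
\begin{itemize}
\item by $4$, if $p\equiv5\pmod{10}$ and $j=0$;
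\item by $1$, if $p\equiv3\pmod{10}$ and $j\ne0$;
\item by $1$, if $p\equiv9\pmod{10}$ and $j\in\{1,4\}$.
\end{itemize}
With Lemma~\ref{lem:simple}, this gives \eqref{eq:N}. The two propositions also supply the positions.

If $n\ge D_p$, then $c_d=b_p(d)$ up to and including the first degree $d\ge D_p$ of the class. That coefficient is nonzero, and $b_p$ has no later sign change in the class. The two end segments thus contribute $S_{p,j}(\infty)$ and $S_{p,-j}(\infty)$. This proves \eqref{eq:total}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
If $n<C_2\log^2(2p)$, Proposition~\ref{prop:initial} covers the whole lower half, and reciprocity gives the upper bound. Otherwise it covers the degrees up to $D_p$. For $(p,j)\ne(5,0)$, Section~\ref{sec:outer} gives $O(1)$ sign changes between $D_p$ and $D^*$. Proposition~\ref{prop:inner} gives at most $Z_{p,j}+2=O(p)$ in the inner range. This proves the upper bound in \eqref{eq:uniform}. For $(p,j)=(5,0)$, the two outer ranges each contribute the amount in Proposition~\ref{prop:small}, and the inner range contributes two.

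For the lower bound, write $qQ_n'/Q_n=-\sum_{k\ge1}s_kq^k$. Then $s_1=1$ and $0\le s_k\le k^2$. The numbers $a_d=(-1)^dc_d$ satisfy
\[
 da_d=p\sum_{k=1}^d(-1)^{k-1}s_ka_{d-k}.
\]
We claim that $a_d\ge10a_{d-1}>0$ for $1\le d\le p/21$. By induction,
\[
 da_d\ge pa_{d-1}\Bigl(1-\sum_{k\ge2}k^210^{1-k}\Bigr)=\frac{358}{729}\,pa_{d-1}\ge10\,da_{d-1}.
\]
So $c_d$ has the sign $(-1)^d$ for $d\le p/21$. Each class contains at least $p/105-1$ such degrees, and their signs alternate.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Andrews} G.~E. Andrews, \emph{On a conjecture of Peter Borwein}, J. Symbolic Comput. 20 (1995), 487--501.
\bibitem{BD} A.~Berkovich and A.~Dhar, \emph{New Borwein-type conjectures}, arXiv:2407.13788.
\bibitem{BS} F.~Beukers and C.~J. Smyth, \emph{Cyclotomic points on curves}, in: Number Theory for the Millennium I, A~K~Peters, 2002, 67--85.
\bibitem{CK} H.~Cohn and A.~Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. 20 (2007), 99--148.
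\bibitem{Dor} A.~Dorokhin, \emph{The modulus-7 Borwein conjecture}, arXiv:2612.47944.
\bibitem{J3} S.~Jiang, \emph{A proof of the Berkovich--Dhar conjecture modulo three}, arXiv:2610.08496.
\bibitem{J5} S.~Jiang, \emph{A proof of the Berkovich--Dhar conjecture modulo five}, arXiv:2610.11452.
\bibitem{Levin} B.~Ya. Levin, \emph{Lectures on Entire Functions}, Transl. Math. Monogr. 150, Amer. Math. Soc., 1996.
\bibitem{Ma} Y.~Ma, \emph{A proof of the third and cubic Borwein conjectures}, arXiv:2610.01156.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.
\bibitem{Wang} C.~Wang, \emph{An analytic proof of the Borwein conjecture}, Adv. Math. 394 (2022), 108028.
\bibitem{WK} C.~Wang and C.~Krattenthaler, \emph{An asymptotic approach to Borwein-type sign pattern theorems}, arXiv:2201.12415.
\bibitem{LW} L.~Wang, \emph{Sign changes of coefficients of powers of the infinite Borwein product}, arXiv:2108.03932.
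\end{thebibliography}

\end{document}
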